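# A Short Proof of Sharpened Completeness for the CCV λμ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa proved that his call-by-value λμ-calculus is complete for the continuation-passing style translation at the level of reduction sequences. We give a simpler, self-contained proof. It rests on one observation: μ-abstraction, with an η-contraction performed whenever possible, preserves reduction. This removes both the commutation argument and the intermediate normal form of the original proof.

## Introduction

Calculi of control operators go back to Felleisen et al. [6], and their connection with classical logic to Griffin [7] and Parigot [12]. Their usual call-by-value semantics is the continuation-passing style (CPS) translation into the lambda calculus [13]. Sabry and Felleisen [15] used an inverse translation to axiomatize the equations that this semantics validates. For a calculus without control operators, Sabry and Wadler [16] showed that the two translations form a Galois connection between the reduction relations.

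Hasegawa [8] obtained completeness with respect to reduction for a call-by-value λμ-calculus, called the CCV calculus. His main theorem, *sharpened completeness* [8, Thm. 1.34], states that

$$[\![M]\!]\to^*_{\beta\eta}T\quad\Longrightarrow\quad M\to^*(T^{-1})^\downarrow .$$

Here $[\![M]\!]$ is the CPS translation and $T^{-1}$ is the inverse translation. The operation $\downarrow$ takes the normal form under *vertical* reduction, $\mu k.[k]L\to L$ for $k$ not free in $L$. The theorem carries properties such as confluence from the lambda calculus to the CCV calculus.

The difficulty is that $M$ need not reduce to $[\![M]\!]^{-1}$. For instance, $[\![x]\!]^{-1}=\mu k.[k]x$. Nor does $\downarrow$ preserve reduction (Rem. 2.5). The proof in [8] therefore proceeds as follows.

1. It constructs a third term $M^\dagger$, reached from $M$ by administrative steps and from $[\![M]\!]^{-1}$ by vertical steps.
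2. It simulates target reductions, checking that no administrative step is used.
3. It commutes vertical steps with the seven non-administrative rules, modulo the equality axioms of the calculus, by an analysis of critical pairs.
4. It tiles the resulting squares to transport the simulation to $M^\dagger$.

The sequel [9] relies on the same lemmas, and we know of no other proof.

We instead contract each vertical redex at the moment the inverse translation would create it. Let $\bar\mu k.J$ be $L$ if $J=[k]L$ with $k$ not free in $L$, and $\mu k.J$ otherwise. Unlike $\downarrow$, this single constructor preserves every reduction, and the proof takes a few lines (Lem. 2.3). The inverse translation $T^\sharp$ built with $\bar\mu$ is exactly $(T^{-1})^\downarrow$, and the theorem becomes one forward chain:

$$M\to^*[\![M]\!]^\sharp\to^*T^\sharp .$$

The term $M^\dagger$, the restriction to non-administrative steps, the commutation lemma and the tiling all disappear. What we retain from [8] is a check of the six target redexes and an induction along the CPS translation. Both are given in full, and the proof of the theorem uses no outside result.

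## 1. The CCV λμ-calculus

The definitions in this section are those of [8], with small changes of notation.

### 1.1. Syntax

There are ordinary variables $x,y,z$ and continuation variables $k,l,m$. We work up to α-conversion and choose bound variables fresh. The notation $x\notin M$ means that $x$ is not free in $M$.

**Definition 1.1.** Consider the trees generated by

$$M::=x\mid\lambda x.M\mid MM\mid M\upharpoonright x:=M\mid\mu k.J,\qquad J::=[k]M\mid J\upharpoonright x:=M.$$

The expression $L\upharpoonright x:=M$ means "let $x=M$ in $L$" and binds $x$ in $L$; likewise for $J\upharpoonright x:=M$. *Terms* $M$ and *jumps* $J$ are such trees modulo the congruence generated by

$$\begin{array}{lrcll}
(E1)&L\upharpoonright x:=(M\upharpoonright y:=N)&=&(L\upharpoonright x:=M)\upharpoonright y:=N&(y\notin L)\\
(E2)&(\mu k.J)\upharpoonright x:=M&=&\mu k.(J\upharpoonright x:=M)&(k\notin M)\\
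(E3)&[k](L\upharpoonright x:=M)&=&([k]L)\upharpoonright x:=M.
\end{array}$$

A *value* $V$ is a variable or a λ-abstraction.

A *continuation context* $C$ has the form $[l]\square$ or $J\upharpoonright x:=\square$, and $C[M]$ is the jump obtained by filling its hole. By (E3), every jump can be written as $[l]L$. Hence every $C$ is $[l]\square$ or $[l](L\upharpoonright x:=\square)$, and (E1) and (E3) give

$$C[L\upharpoonright y:=M]=C[L]\upharpoonright y:=M\qquad(y\notin C).\tag{1}$$

We write $\{V/x\}$ for ordinary substitution. The substitution $\{C/k\}$ recursively replaces each $[k]M$ with $k$ free by $C[M]$, and $\{l/k\}$ abbreviates $\{[l]\square/k\}$. Substitutions respect the axioms. The only case that is not literal is (E3) under $\{C/k\}$, and that case is (1).

**Definition 1.2.** The relation $M\to M'$ holds if one of the following rules, applied anywhere in some tree of $M$, yields a tree of $M'$. The same applies to jumps. Here $N$ is a non-value and $z$ is fresh.

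$$\begin{array}{lrcll}
(ad_1)&NM&\to&zM\upharpoonright z:=N\\
(ad_2)&VN&\to&Vz\upharpoonright z:=N\\
(\beta_\lambda)&(\lambda x.M)V&\to&M\upharpoonright x:=V\\
(\beta_{let})&M\upharpoonright x:=V&\to&M\{V/x\}\\
(\beta_\mu)&M\upharpoonright x:=\mu k.J&\to&\mu k.J\{[k](M\upharpoonright x:=\square)/k\}\\
(\beta_{jmp})&[l]\mu k.J&\to&J\{l/k\}\\
(\eta_\lambda)&\lambda x.Vx&\to&V&(x\notin V)\\
(\eta_{let})&x\upharpoonright x:=M&\to&M\\
(\eta_\mu)&\mu k.[k]M&\to&M&(k\notin M)
\end{array}$$

The first two rules are called *administrative*, and the last is called *vertical*. No rule creates a free variable.

### 1.2. CPS translation

**Definition 1.3.** The target calculus consists of the lambda terms of four sorts:

$$T::=\lambda k.Q\mid WW,\qquad Q::=KW\mid TK,\qquad W::=x\mid\lambda x.T,\qquad K::=k\mid\lambda x.Q.$$

Its reduction is ordinary βη-reduction.

By the grammar, a β-redex has the form $(\lambda x.T)W$, $(\lambda x.Q)W$ or $(\lambda k.Q)K$. An η-redex has the form $\lambda x.Wx$, $\lambda x.Kx$ or $\lambda k.Tk$. Contracting any of these preserves sorts.

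**Definition 1.4.** The CPS translation is $[\![M]\!]=\lambda k.\langle M\rangle[k]$ with $k$ fresh. The auxiliary translations are as follows, where $N,N_1,N_2$ are non-values and the bound $x,y$ are not free in $K$.

$$\begin{array}{rclcrcl}
\langle V\rangle[K]&=&KV^*&\quad&\langle\mu k.J\rangle[K]&=&(\lambda k.\langle J\rangle)K\\
\langle V_1V_2\rangle[K]&=&V_1^*V_2^*K&&\langle[k]M\rangle&=&\langle M\rangle[k]\\
\langle VN\rangle[K]&=&\langle N\rangle[\lambda y.V^*yK]&&\langle J\upharpoonright x:=M\rangle&=&\langle M\rangle[\lambda x.\langle J\rangle]\\
\langle NV\rangle[K]&=&\langle N\rangle[\lambda x.xV^*K]&&x^*&=&x\\
\langle N_1N_2\rangle[K]&=&\langle N_1\rangle[\lambda x.\langle N_2\rangle[\lambda y.xyK]]&&(\lambda x.M)^*&=&\lambda x.[\![M]\!]\\
\langle L\upharpoonright x:=M\rangle[K]&=&\langle M\rangle[\lambda x.\langle L\rangle[K]]
\end{array}$$

In the application clauses, $x$ and $y$ are fresh. The term $[\![M]\!]$ has sort $T$, the terms $\langle M\rangle[K]$ and $\langle J\rangle$ have sort $Q$, and $V^*$ has sort $W$.

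The translation is defined on trees, and two trees related by (E2) may have different translations. Everything below holds for every choice of tree.

### 1.3. Inverse translation

**Definition 1.5.** The inverse translation sends the sorts $T,Q,W,K$ to terms, jumps, values and continuation contexts, respectively:

$$\begin{array}{rclcrcl}
(\lambda k.Q)^{-1}&=&\mu k.Q^{-1}&\quad&(W_1W_2)^{-1}&=&W_1^{-1}W_2^{-1}\\
(KW)^{-1}&=&K^{-1}[W^{-1}]&&(TK)^{-1}&=&K^{-1}[T^{-1}]\\
x^{-1}&=&x&&(\lambda x.T)^{-1}&=&\lambda x.T^{-1}\\
k^{-1}&=&[k]\square&&(\lambda x.Q)^{-1}&=&Q^{-1}\upharpoonright x:=\square .
\end{array}$$

## 2. Completeness

### 2.1. Contracted abstraction

We begin with the ways in which a jump can reduce.

**Lemma 2.1.** *Every jump equals $[l]M$ for a unique variable $l$ and a unique term $M$. If $[l]M\to J'$, then one of the following holds:*

- *(a) $J'=[l]M'$ with $M\to M'$;*
- *(b) $M=\mu m.J_1$ and $J'=J_1\{l/m\}$ for some $m$ and $J_1$.*

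*Proof.* A tree of a jump has the form $([l]L)\upharpoonright x_1:=M_1\cdots\upharpoonright x_n:=M_n$, bracketed to the left, with $n\ge0$. By (E3) it equals $[l]M$, where $M$ is the tree obtained by deleting $[l]$. An axiom either moves this $[l]$ across a let-binding, leaving $M$ unchanged, or acts inside $L$ or some $M_i$, hence inside $M$. This proves uniqueness.

A rule also acts inside $L$ or some $M_i$, giving (a), unless its redex is $[l]L$ with $L=\mu m.J_0$. In that case take $m$ fresh and put $J_1=J_0\upharpoonright x_1:=M_1\cdots\upharpoonright x_n:=M_n$. Then $M=\mu m.J_1$ by (E2), and the reduct is $J_1\{l/m\}$. ∎

**Definition 2.2.** The *contracted abstraction* of a jump $J$ is

$$\bar\mu k.J=\begin{cases}M&\text{if }J=[k]M\text{ and }k\notin M,\\ \mu k.J&\text{otherwise.}\end{cases}$$

It is well defined by Lem. 2.1. The term $\mu k.J$ reduces to it in at most one vertical step, and the two have the same free variables.

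The next lemma takes the place of the commutation argument.

**Lemma 2.3.** *If $J\to^*J'$, then $\bar\mu k.J\to^*\bar\mu k.J'$.*

*Proof.* It suffices to treat one step. If $\bar\mu k.J=\mu k.J$, then $\mu k.J\to\mu k.J'\to^*\bar\mu k.J'$.

Otherwise $J=[k]M$ with $k\notin M$, so $\bar\mu k.J=M$, and we apply Lem. 2.1. In case (a), $M\to M'=\bar\mu k.J'$, since $k\notin M'$. In case (b), renaming $m$ to $k$ gives $M=\mu k.J'\to^*\bar\mu k.J'$. ∎

**Lemma 2.4.** *Every term $M$ has a unique vertical normal form $M^\downarrow$. It is obtained from any tree of $M$ by replacing each $\mu$ with $\bar\mu$.*

*Proof.* Let $\downarrow$ denote this replacement. It preserves free variables, so it sends instances of (E1) and (E3) to instances of the same axioms. For (E2), write $J^\downarrow=[l]L$. The images of the two sides are

$$(\bar\mu k.[l]L)\upharpoonright x:=M^\downarrow\qquad\text{and}\qquad\bar\mu k.[l](L\upharpoonright x:=M^\downarrow).$$

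As $k\notin M$, the first clause of Def. 2.2 applies to both or to neither. The images are therefore identical or equal by (E2). So $\downarrow$ is well defined on terms.

The two sides of $(\eta_\mu)$ have the same image, and every term reduces vertically to its image. Hence any vertical normal form $M'$ of $M$ satisfies $M'=M'^\downarrow=M^\downarrow$. One exists because each vertical step deletes a $\mu$. ∎

**Remark 2.5.** Lemma 2.3 holds for all nine rules, whereas the corresponding statement for $\downarrow$ is false. Indeed, $(\mu k.[k]x)y\to zy\upharpoonright z:=\mu k.[k]x$. Applying $\downarrow$ gives the normal term $xy$ on the left and $zy\upharpoonright z:=x$ on the right. This is why [8] has to keep track of administrative steps.

### 2.2. Simulation of the target calculus

**Definition 2.6.** For a target term $P$ of any sort, define $P^\sharp$ by the clauses of Def. 1.5, with the first replaced by

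$$(\lambda k.Q)^\sharp=\bar\mu k.Q^\sharp .$$

By Lem. 2.4, $T^\sharp=(T^{-1})^\downarrow$. Moreover, $W^\sharp$ is a value, $K^\sharp$ is a continuation context, and $P^\sharp$ has the same free variables as $P$.

**Lemma 2.7.** *We have $(P\{W/x\})^\sharp=P^\sharp\{W^\sharp/x\}$ and $(P\{K/k\})^\sharp=P^\sharp\{K^\sharp/k\}$.*

*Proof.* We use induction on $P$. Let $\theta$ be the substitution on the right. The variable cases are immediate. The substitution $\theta$ commutes with the source constructors that occur, and with hole filling: $(C[M])\theta=(C\theta)[M\theta]$.

It remains to see that $(\bar\mu l.J)\theta=\bar\mu l.(J\theta)$ for fresh $l$. The first clause of Def. 2.2 applies exactly when $J$ begins with $[l]$ and contains no other occurrence of $l$. The substitution changes neither whether $J$ begins with $[l]$ nor the number of occurrences of $l$. So the same clause applies on both sides, and the equation follows. ∎

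For continuation contexts, let $C\to^*C'$ mean that $C[L]\to^*C'[L]$ for every term $L$.

**Proposition 2.8.** *If $P\to_{\beta\eta}P'$, then $P^\sharp\to^*P'^\sharp$.*

*Proof.* Each clause defining $\sharp$ preserves $\to^*$ in its arguments. For $\lambda k.Q$ this is Lem. 2.3, and for the others it is closure of reduction under contexts. We may thus assume that $P$ is the redex.

Put $M=T^\sharp$, $J=Q^\sharp$, $V=W^\sharp$ and $C=K^\sharp$. By Lem. 2.7, the six cases are as follows.

$$\begin{array}{l|l|l|l}
P&P^\sharp&P'^\sharp&\text{reason}\\ \hline
(\lambda x.T)W&(\lambda x.M)V&M\{V/x\}&(\beta_\lambda),\ (\beta_{let})\\
(\lambda x.Q)W&J\upharpoonright x:=V&J\{V/x\}&(E3),\ (\beta_{let})\\
(\lambda k.Q)K&C[\bar\mu k.J]&J\{C/k\}&\text{see below}\\
\lambda x.Wx&\lambda x.Vx&V&(\eta_\lambda)\\
\lambda x.Kx&C[x]\upharpoonright x:=\square&C&(1),\ (\eta_{let})\\
\lambda k.Tk&\bar\mu k.[k]M&M&\text{Def. 2.2}
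\end{array}$$

Consider the third row, choosing $k\notin C$. If $J=[k]L$ with $k\notin L$, both entries equal $C[L]$. Otherwise $\bar\mu k.J=\mu k.J$. If $C=[l]\square$, we apply $(\beta_{jmp})$. If $C=[l](L\upharpoonright x:=\square)$, then $(\beta_\mu)$ and $(\beta_{jmp})$ give

$$C[\mu k.J]\to[l]\mu k.J\{[k](L\upharpoonright x:=\square)/k\}\to J\{C/k\}.\qquad∎$$

### 2.3. Sharpened completeness

We now show that a term reduces to its own round trip through the target calculus.

**Proposition 2.9.** *For all trees $V,M,J$ and every target term $K$ of continuation sort:*

- *(i) $V\to^*(V^*)^\sharp$;*
- *(ii) $K^\sharp[M]\to^*(\langle M\rangle[K])^\sharp$;*
- *(iii) $J\to^*\langle J\rangle^\sharp$;*
- *(iv) $M\to^*[\![M]\!]^\sharp$.*

*Proof.* We use induction first on the number of occurrences of non-values as an operand (function or argument) of an application, and then on the size of the tree. For a given tree, we prove the applicable statements in the order listed.

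(i) The case of a variable is trivial. For $\lambda x.M$, use (iv) for $M$.

(ii) Put $C=K^\sharp$. There are four cases.

- *A value, or an application of two values.* Use (i), together with
$$(KV^*)^\sharp=C[(V^*)^\sharp],\qquad(V_1^*V_2^*K)^\sharp=C[(V_1^*)^\sharp(V_2^*)^\sharp].$$

- *Any other application.* One administrative step at the root gives a tree with one non-value operand fewer. By Def. 1.4, this tree has the same translation:
$$\langle NL\rangle[K]=\langle zL\upharpoonright z:=N\rangle[K],\qquad\langle VN\rangle[K]=\langle Vz\upharpoonright z:=N\rangle[K].$$
The induction hypothesis applies to it.

- *A let-expression $L\upharpoonright x:=M_1$.* Put $K_1=\lambda x.\langle L\rangle[K]$. By (1) and the induction hypothesis for $L$ and $M_1$,
$$C[L\upharpoonright x:=M_1]=C[L]\upharpoonright x:=M_1\to^*K_1^\sharp[M_1]\to^*(\langle M_1\rangle[K_1])^\sharp .$$

- *An abstraction $\mu k.J$.* By (iii) for $J$,
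$$C[\mu k.J]\to^*C[\mu k.\langle J\rangle^\sharp]\to^*C[\bar\mu k.\langle J\rangle^\sharp]=((\lambda k.\langle J\rangle)K)^\sharp .$$

(iii) For $[k]M$, use (ii) with $K=k$. For $J_0\upharpoonright x:=M$, put $K_1=\lambda x.\langle J_0\rangle$. The induction hypothesis gives $J_0\upharpoonright x:=M\to^*K_1^\sharp[M]\to^*(\langle M\rangle[K_1])^\sharp$.

(iv) Take $k$ fresh. By (ii) and Lem. 2.3,
$$M=\bar\mu k.[k]M\to^*\bar\mu k.(\langle M\rangle[k])^\sharp=[\![M]\!]^\sharp .\qquad∎$$

**Theorem 2.10** (Hasegawa [8, Thm. 1.34]). *Let $M$ be a CCV term, and let $[\![M]\!]$ be computed from any of its trees. If $[\![M]\!]\to^*_{\beta\eta}T$, then $M\to^*(T^{-1})^\downarrow$.*

*Proof.* By Prop. 2.9 (iv) and Prop. 2.8, $M\to^*[\![M]\!]^\sharp\to^*T^\sharp=(T^{-1})^\downarrow$. ∎

**Corollary 2.11.** *If $[\![M_1]\!]=_{\beta\eta}[\![M_2]\!]$, then $M_1$ and $M_2$ have a common reduct.*

*Proof.* By the Church–Rosser theorem for βη-reduction [1, Thm. 3.3.9], the two translations have a common reduct $T$. Both $M_i$ reduce to $(T^{-1})^\downarrow$. ∎

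In particular, the calculus is equationally complete. Soundness [8, Prop. 1.15] says that convertible CCV terms have βη-equal translations. Combined with the corollary, it yields the Church–Rosser property of the CCV calculus, as in [8].

**Remark 2.12.** In [9], axiom (E2) is replaced by a reduction rule directed from left to right. Our proof covers that variant too. In Lem. 2.1 (b), the equation becomes $M\to^*\mu m.J_1$, which suffices for Lem. 2.3. In Lem. 2.4, the check of (E2) is no longer needed.

The axiom cannot simply be omitted, which qualifies the comment in [8, Rem. 1.35] that it is not used. Without (E2) or its directed form, $M=(\mu m.[l]y)\upharpoonright x:=zz$ is normal. Yet $[\![M]\!]$ reduces to $T=\lambda k.zz(\lambda x.ly)$, and $(T^{-1})^\downarrow=\mu k.([l]y\upharpoonright x:=zz)$ differs from $M$.

## 3. Conclusion

Sharpened completeness follows from two inductions once the inverse translation is built with $\bar\mu$. The only place where we examine an arbitrary source reduction is Lem. 2.1, and there we ask only whether the step occurs at the head of a jump.

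We close with the sources of the ingredients. The calculus, the translations and the theorem are Hasegawa's [8]. The reductions in Prop. 2.8 and the induction in Prop. 2.9 adapt his calculations, which follow Sabry and Felleisen [15]. His lemmas also record which rules are used and that at least one step is taken. That information serves the study of evaluation and strong termination in [8, 9], which we have not revisited.

Proving completeness from a monotone inverse and a reduction to the round trip is the method of Sabry and Wadler [16]. Biernacki, Pyzik and Sieczkowski [2] applied it to delimited control. The treatment of applications through an administrative step corresponds to the presentation of the CPS translation in [5].

Inserting a control operator only where a continuation is used nontrivially is also a known idea; see Danvy and Lawall [4] and Müller et al. [11]. Closest to our $\sharp$ is Pyzik's inverse translation for a calculus with shift0 [14]. It treats $\lambda x.xN$ with $x\notin N$ specially, so that terms reduce to their round trips.

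The operator $\bar\mu$ itself is the analogue of bracket abstraction with the η-clause [3]. Lemma 2.3 can be read as an adjunction: for $k\notin M$, we have $[k]M\to^*J$ if and only if $M\to^*\bar\mu k.J$. This parallels the adjoint reading of β-reduction and η-expansion by Seely [17] and by Jay and Ghani [10]. Our contribution is the observation that this property holds in the CCV calculus and makes the commutation argument unnecessary.

## References

1. H. P. Barendregt, *The Lambda Calculus: Its Syntax and Semantics*, revised ed., North-Holland, 1984.
2. D. Biernacki, M. Pyzik, F. Sieczkowski, A reflection on continuation-composing style, FSCD 2020, LIPIcs 167, article 18.
3. H. B. Curry, R. Feys, *Combinatory Logic*, Vol. I, North-Holland, 1958.
4. O. Danvy, J. L. Lawall, Back to direct style II: first-class continuations, ACM Conference on Lisp and Functional Programming, 1992.
5. J. Espírito Santo, F. Mendes, The logical essence of compiling with continuations, FSCD 2023; arXiv:2304.14752.
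6. M. Felleisen, D. P. Friedman, E. Kohlbecker, B. Duba, A syntactic theory of sequential control, *Theoret. Comput. Sci.* 52 (1987).
7. T. G. Griffin, A formulae-as-types notion of control, POPL 1990.
8. R. Hasegawa, Complete call-by-value calculi of control operators, I, arXiv:1707.02056, 2017.
9. R. Hasegawa, Complete call-by-value calculi of control operators, II: strong termination, *Log. Methods Comput. Sci.* 17(1) (2021), article 18.
10. C. B. Jay, N. Ghani, The virtues of eta-expansion, *J. Funct. Programming* 5 (1995) 135–154.
11. M. Müller, P. Schuster, J. I. Brachthäuser, K. Ostermann, Back to direct style: typed and tight, OOPSLA 2023.
12. M. Parigot, λμ-calculus: an algorithmic interpretation of classical natural deduction, LPAR 1992.
13. G. D. Plotkin, Call-by-name, call-by-value and the λ-calculus, *Theoret. Comput. Sci.* 1 (1975).
14. M. Pyzik, Call-by-name is just call-by-value with delimited control, MFPS 2022, ENTICS 1; arXiv:2212.08594.
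15. A. Sabry, M. Felleisen, Reasoning about programs in continuation-passing style, *Lisp Symbolic Comput.* 6 (1993).
16. A. Sabry, P. Wadler, A reflection on call-by-value, *ACM Trans. Program. Lang. Syst.* 19 (1997).
17. R. A. G. Seely, Modelling computations: a 2-categorical framework, LICS 1987.
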